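\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{defnABC}[thmABC]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Alterations of compact type]{Alterations of compact type in all dimensions}
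\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every proper variety over an algebraically closed field of characteristic $p>0$ has an alteration which is a tower of complete families of curves of compact type. We deduce that the $\ell$-adic cohomology of a smooth projective variety is a quotient of the cohomology of the \'etale fundamental group of an alteration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Grothendieck's question and later developments}
Let $k$ be an algebraically closed field of characteristic $p>0$. There are two classical ways to understand the topology of a smooth projective variety $X$ over $k$: one lifts $X$ to characteristic $0$, or one builds $X$ out of curves.

The first way is obstructed by the topology itself. Esnault, Srinivas and Stix \cite{ESS} found an obstruction in the \'etale fundamental group $\pi_1(X)$, and Hu and Zhang \cite{HZ} found one in the $\ell$-adic cohomology ring. By van Dobben de Bruyn \cite{vDdB}, it does not help to replace $X$ by a variety which dominates it.

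As to the second way, Grothendieck asked whether every variety is dominated by a product of curves. Serre gave a counterexample \cite[letter of March 31, 1964]{GS}, and Schoen gave many more \cite{Sch}. Buonerba and Bogomolov \cite{BB} study the conjecture that the answer becomes positive if products are replaced by towers of smooth proper families of curves. De Jong \cite{dJ96,dJ97} proved that one can dominate by a tower of \emph{semistable} curves. In such a family, however, the Jacobians degenerate and the first cohomology of the fibres has infinite local monodromy. Both defects come from the cycles in the dual graphs of the fibres.

\subsection{The new alteration}
We show that in characteristic $p$ all these cycles can be avoided. Varieties are integral. An alteration is a proper, surjective, generically finite morphism of varieties. A semistable curve is a flat projective morphism whose geometric fibres are connected nodal curves. It is of \emph{compact type} if all dual graphs are trees, or equivalently if its relative Jacobian is an abelian scheme.

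\begin{defnABC}\label{defn:ct}
A \textbf{compact type alteration} of a proper variety $X$ consists of an alteration $\ph\colon Y\to X$ and a semistable curve $f\colon Y\to S$ over a smooth projective variety $S$, with a section and with smooth generic fibre, such that
\begin{enumerate}[label=(\roman*)]
\item $f$ is of compact type;
\item in each geometric fibre of $f$, exactly one irreducible component is not contracted by $\ph$.
\end{enumerate}
\end{defnABC}

\begin{thmABC}[Main result, see Theorem~\ref{thm:ct}]\label{thm:main}
Every proper variety over $k$ of dimension $n\ge1$ has a compact type alteration.
\end{thmABC}

\begin{corABC}[see Corollary~\ref{cor:tower}]
Every proper variety over $k$ of dimension $n$ has an alteration $Y_n$ which is the top of a tower
\[
Y_n\to Y_{n-1}\to\dots\to Y_0=\Spec(k)
\]
of generically smooth semistable curves of compact type.
\end{corABC}

This is the conjecture of \cite{BB} in characteristic $p$ with good reduction of the curves weakened to good reduction of their Jacobians. We do not obtain smooth fibres, and the method says nothing in characteristic $0$. The difficulty in Theorem~\ref{thm:main} grows with the dimension: the base $S$ is complete of dimension $n-1$, so degenerations of every codimension have to be controlled at once.

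Condition (ii) implies that $R^1f_*\ph^*\cV$ is lisse on all of $S$ for \emph{every} lisse $\Q_\ell$-sheaf $\cV$ on $X$. In this respect $f$ is as good as a smooth family, and we obtain the following.

\begin{thmABC}[see Theorem~\ref{thm:pi}]\label{thm:group}
Let $X$ be a smooth projective variety over $k$ and $\ell\ne p$. There is an alteration $\ph\colon Y\to X$ with $Y$ smooth and projective such that the composition
\[
\rH^*(\pi_1(Y),\Q_\ell)\to \rH^*(Y,\Q_\ell)\xrightarrow{\ph_*}\rH^*(X,\Q_\ell)
\]
is surjective.
\end{thmABC}

The examples of \cite{ESS} use that $\pi_1$ determines the first cohomology of \'etale covers. Theorem~\ref{thm:group} says that, after an alteration, $\pi_1$ accounts for cohomology in all degrees, even if $X$ is simply connected. It is a weak analogue of the Kan--Thurston theorem \cite{KT} within smooth projective varieties.

\subsection{Outline}
Let $X$ be smooth and projective. In Section~\ref{sec:family} we choose smooth maps $x_j\colon\{h_j\neq0\}\to\A^{n-1}$ on many affine opens of $X$, and we consider the curves
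\begin{equation}\label{eq:intro}
\sum_j \beta_j\, h_j^m\, x_j^{1/q^j}=0.
\end{equation}
Here $q\ll m$ are powers of $p$, and the $\beta_j$ are parameters. A cycle in a dual graph produces a non-archimedean ball in which a connected piece of such a curve has two boundary points, see Section~\ref{sec:proof}. Section~\ref{sec:ball} excludes this. On a given ball the terms of \eqref{eq:intro} are either large or negligible. The large terms define a cover of a disc whose monodromy is a $p$-group, and a connected cover of this kind has only one boundary point. The negligible terms cannot split that point, because near a general point of the curve the equation is close to an additive one with connected kernel. Section~\ref{sec:pi} proves Theorem~\ref{thm:group}. Appendix~\ref{app} contains the facts on additive maps.

Adding $p$-th powers to an equation without changing its differential is an old device, used for instance by Kedlaya \cite{Ked} and Poonen \cite{Poo04}. That a high power of Frobenius is almost constant on a ball underlies Fujiwara's trace formula \cite{Fuj}. Adjoints of additive polynomials go back to Ore \cite{Ore}, see also \cite{Poo96}.

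\section{A family of curves given by Frobenius roots}\label{sec:family}

In this section and the next, $X$ is a smooth projective variety over $k$ of dimension $n\ge2$, and $r=n-1$. We set $I=\{0,\dots,J\}$ with $J+1=n(n+1)$, and we cut $I$ into consecutive blocks $I_0,\dots,I_r$ of $n+1$ elements. Powers and $p$-power roots of vectors are taken coordinatewise.

\subsection{Auxiliary fibrations}

\begin{prop}\label{prop:data}
There are an ample line bundle $L$, a power $q>1$ of $p$, and for $j\in I$ nonzero sections $h_j$ of $L$ and smooth morphisms
\[
x_j=(x_{j,1},\dots,x_{j,r})\colon U_j:=\{h_j\ne0\}\to\A^r
\]
with the following properties. Put $U=\bigcap_jU_j$ and $\omega_j=dx_{j,1}\wedge\dots\wedge dx_{j,r}$.
\begin{enumerate}[label=(\alph*)]
\item The $h_jx_{j,a}$ extend to global sections of $L$, and $X=\bigcup_{j\in I_\alpha}U_j$ for each block $I_\alpha$.
\item Let $\Omega\supset k$ be algebraically closed, $z\in U_j(\Omega)$, and $\Lambda$ the fibre of $x_j$ through $z$. Then each $h_i|_\Lambda$ has order $<q$ at $z$.
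\item Suppose moreover $z\in U(\Omega)$ and $i\ge j$. Then every $\Omega$-linear combination, with coefficients not all zero, of the forms
\[
\omega_i\wedge dx_{l,a}\qquad(l>i,\ 1\le a\le r)
\]
has order $<q$ at $z$ as a section of the restriction to $\Lambda$ of the canonical bundle of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a very ample $L_0$. We choose $(x_l,h_l)$ by induction on $l$, with $x_{l,a}=f_a/f_0$ for successively chosen general sections $f_0,\dots,f_r$ of a high power of $L_0$. The common zeros of the $f_a$ form a finite reduced scheme $P_l$, contained in $U_j$ for all $j<l$.

Let $F_l$ consist of the $P_j$ with $j<l$, and of one closed point on each irreducible component of the complement of the $U_j$ already chosen in the block of $l$. The $x_{l,a}$ are regular at $F_l$ and have general jets there, up to any order fixed in advance. So $x_l$ is smooth on a neighbourhood of $F_l$. Let $h_l$ be a section of a power of $L_0$ which vanishes outside this neighbourhood and at no point of $F_l$. After replacing the $h_l$ by powers, (a) holds. Note that $P_j\subset U_i$ for all $i\ne j$.

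Let $\Lambda$ be a component of the fibre of $x_j$ over $t\in k^r$, and let now $f_0,\dots,f_r$ be the sections defining $x_j$. The closure of $\Lambda$ meets $\{f_0=0\}$, so it contains a point $y\in P_j$. At $y$ the $f_a$ are local coordinates, and the closure is the germ $\Lambda_t=\{f_a=t_af_0\}$. In particular no $h_i$ vanishes identically on $\Lambda$.

We claim that the forms in (c) are linearly independent along $\Lambda$. Near $y$ we have $\omega_i\wedge dg=\theta_i(g)\,\omega$, where $\theta_i$ is a regular vector field and $\omega$ is an $n$-form which is regular and nonzero at the generic point of $\Lambda$. Here $\theta_j=\sum_af_a\partial/\partial f_a$, and $\theta_i(y)\ne0$ for $i>j$. So we need the functions $\theta_i(x_{l,a})$ to be independent on $\Lambda_t$ for every $t$. We add these at most $rJ$ functions one at a time.

Given $t$, there is a function $w$ near $y$ which restricts to a uniformizer of $\Lambda_t$ and for which $\theta_i(w)|_{\Lambda_t}$ has order $\le1$. For $0<s<\nu$ and $p\nmid s$, the functions $\theta_i(w^s)$ have distinct orders $<\nu$ on $\Lambda_t$. Hence the $\nu$-jets of those $g$ for which $\theta_i(g)|_{\Lambda_t}$ lies in the span of the earlier functions satisfy at least $(\nu-1)/2-rJ$ independent linear conditions. For large $\nu$ this exceeds the number $r$ of parameters $t$. A general jet therefore works for all $t$, which proves the claim.

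Finally, vanishing to order $\geq q$ is a closed condition on $z$ in (b), and on $z$ and the projectivized vector of coefficients in (c). These closed sets decrease with $q$, and we have shown that they have no common $k$-point. So they are empty for large $q$.
\end{proof}

We fix these data. Properties (b) and (c) are used only in the next lemma, where we regard $dx_i(z)$ as an $r\times n$ matrix and $\lambda$ as a row vector.

\begin{lem}\label{lem:generic}
Let $\Omega\supset k$ be algebraically closed, let $Q$ be a morphism from an open subset of $(U_j)_\Omega$ to $\A^r$, and let $\Lambda$ be the smooth curve $\{x_j=Q^q\}$.
\begin{enumerate}
\item The set $\Lambda\setminus U$ is finite.
\item Let $\gamma=(\gamma_i)_{i\ge j}$ be a nonzero vector over $\Omega$. The set $\Sigma(\gamma)$ of $z\in(\Lambda\cap U)(\Omega)$ for which
\[
\Omega^r\to\Omega^n,\qquad\lambda\mapsto\sum_{i\ge j}(\gamma_i\lambda)^{q^i}dx_i(z)
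\]
is not injective is finite.
\end{enumerate}
\end{lem}

\begin{proof}
At each closed point $z\in\Lambda$, the ideals of $\Lambda$ and of the fibre of $x_j$ agree modulo $\mathfrak m_z^q$. So (b) and (c) hold for $\Lambda$ as well. This gives (1).

If the constructible set $\Sigma(\gamma)$ is infinite, the map has a nonzero kernel element $\lambda$ over the algebraic closure of the function field of a component of $\Lambda$. Let $i$ be minimal with $\gamma_i\ne0$, and put $\mu=(\gamma_i\lambda)^{q^i}$. Then
\[
\mu\,dx_i+\sum_{l>i}\gamma_l'\,\mu^{q^{l-i}}dx_l=0,\qquad\gamma_l'=(\gamma_l/\gamma_i)^{q^l}.
\]
As $dx_i$ has rank $r$, some $\gamma'_l$ is nonzero, and $\mu$ solves an \'etale system of equations. So $\mu$ is regular and nonzero at some point $z'$ of a curve \'etale over $\Lambda\cap U$. Wedging with $\omega_i$ gives
\[
\sum_{l>i}\sum_a\gamma'_l\,\mu_a^{q^{l-i}}\,\omega_i\wedge dx_{l,a}=0 .
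\]
Modulo $\mathfrak m_{z'}^q$ the coefficients are constant and not all zero. This contradicts (c).
\end{proof}

\subsection{The family}
Let $m\geq3$ be a power of $p$, and let $b_0,\dots,b_r$ be coordinates on $\P^r$. For $j\in I_\alpha$ put $c_j=b_\alpha h_j^m$. We consider
\begin{equation}\label{eq:family}
e=\sum_{j\in I}c_j\,x_j^{1/q^j}.
\end{equation}
By (a), $e^{q^J}$ is a vector of $r$ global sections of $L^{mq^J}\boxtimes\mathcal O(q^J)$. Let $Z\subset X\times\P^r$ be its zero scheme.

\begin{lem}\label{lem:family}
The map $Z\to X$ is surjective, and all fibres $Z_b$ of $Z\to\P^r$ have pure dimension $1$. If $b_r\neq0$, then $Z_b\cap U$ is smooth.
\end{lem}

\begin{proof}
Any $r$ forms on $\P^r$ have a common zero, whence the surjectivity. Let $z\in Z_b$. By (a) there is a largest $j$ with $c_j(z)\ne0$. Trivialize $L$ at $z$ and write $e^{q^J}=\sum_i g_i^{q^{J-i}}$ with $g_i=c_i^{q^i}x_i$ regular at $z$. The terms with $i>j$ lie in $\mathfrak m_z^{(m-1)q^J}$, and those with $i<j$ are constant modulo $\mathfrak m_z^{q^{J-i}}$. So the initial forms of the equations are the $q^{J-j}$-th powers of the $r$ independent linear forms $dg_j(z)=c_j(z)^{q^j}dx_j(z)$. Thus $\dim_zZ_b=1$. The last assertion follows from $d(e^{q^J})=c_J^{q^J}dx_J$.
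\end{proof}

\section{The curves in a ball}\label{sec:ball}

\subsection{Balls and Shilov points}
Let $K$ be the completed algebraic closure of $k((\varpi))$. We use Berkovich spaces over $K$, see \cite{Ber}. The Shilov points of an affinoid correspond to the irreducible components of its canonical reduction \cite[2.4.4]{Ber}. A morphism of affinoids is finite if and only if its reduction is finite \cite[6.3.5]{BGR}.

Cover $X$ by finitely many affine charts, each with \'etale coordinates $T_1,\dots,T_n$ and a trivialization of $L$. For $o\in X(k)$ choose a chart containing $o$. The functions $T_a-T_a(o)$ identify the space $\D_o$ of points reducing to $o$ with the open unit polydisc. We give $K^n$ the maximum norm. Regular functions on the chart are bounded by $1$ and $1$-Lipschitz on $\D_o(K)$. A \emph{ball} is a closed polydisc in some $\D_o$ whose $n$ radii are equal and lie in $|K^\times|$.

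\begin{prop}\label{prop:ball}
The following holds if $m$ is a sufficiently large power of $p$. Let $b\in\P^r(K)$ have nonzero coordinates, let $C$ be the normalization of $(Z_b)_{\rm red}$, and let $B$ be a ball. Then every connected component of the affinoid $C\times_XB$ has exactly one Shilov point.
\end{prop}

\subsection{Linearization}
For $\emptyset\ne A\subset I$ put $e_A=\sum_{j\in A}c_jx_j^{1/q^j}$. Let $z\in\D_o(K)$ with $\eta:=\min_{j\in A}|h_j(z)|>0$. The \emph{linearization} of $e_A$ at $z$ is given by
\[
D_j=dx_j(z),\qquad\Phi(u)=\sum_{j\in A}c_j(z)(D_ju)^{1/q^j},\qquad R(t)=\max_{j\in A}|c_j(z)|\,t^{1/q^j}.
\]

\begin{lem}\label{lem:lin}
There is a constant $d$, independent of $m,b,z$, such that each $D_j$ has norm $\le\eta^{-d}$ and has a right inverse of norm $\le\eta^{-d}$. On a ball of radius $t_0<\eta$ around $z$ we have
\begin{equation}\label{eq:lin}
|e_A(w)-e_A(w')-\Phi(w-w')|\le R(\eps|w-w'|),\qquad\eps=\eta^{-3}t_0.
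\end{equation}
\end{lem}

\begin{proof}
On the intersection of $U_j$ with the chart, $dx_j$ has a regular right inverse. Both matrices become regular on the chart after multiplication by a power of $h_j$. This gives $d$.

Put $\tilde x_j=(h_j/h_j(z))^{mq^j}x_j$, so that $e_A=\sum_j c_j(z)\tilde x_j^{1/q^j}$. On the open ball of radius $\eta$ around $z$ we have $|\tilde x_j|\le\eta^{-1}$, and $d\tilde x_j(z)=D_j$ since $p\mid m$. By Cauchy's estimate, the nonlinear part of $\tilde x_j$ is $\eps$-Lipschitz on the ball of radius $t_0$. Taking $q^j$-th roots is additive, so \eqref{eq:lin} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ball}}
Suppose that for infinitely many $m$ there are $b$, $B$ and a component $W$ of $C\times_XB$ with at least two Shilov points. We omit the index $m$. For each $m$ we normalize $\max_\alpha|b_\alpha|=1$, and we replace the absolute value by a power so that
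\[
B\text{ has radius }1/2.
\]
Then $|K^\times|=2^{\Q}$. Fix a non-principal ultrafilter on the set of these $m$. Limits are taken along it, and assertions are meant for almost all $m$. A \emph{fixed} number is one that does not depend on $m$. The chart is fixed.

Let $\Omega$ be the ring of bounded sequences in $K$ modulo null sequences, where the $m$-th term is measured with the $m$-th absolute value. This is an algebraically closed field containing $k$. A sequence of points $z\in B(K)$ has a \emph{limit} $\bar z$, an $\Omega$-point of the chart, and $\bar z=\bar z'$ if and only if $|z-z'|\to0$.

\smallskip
\emph{Step 1: large and negligible terms.}
Let $A$ be the set of $j$ with $\lim\,(\sup_B|c_j|)>0$. By Proposition~\ref{prop:data}(a), some $|c_j|$ is identically $1$ on $B$. So $A\ne\emptyset$, and we put $j_0=\max A$.

For $j\notin A$ we have $|c_jx_j^{1/q^j}|\le|c_j|^{1/2}$ by the same property. Hence
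\begin{equation}\label{eq:negl}
\sup_B|e-e_A|\to0.
\end{equation}
For $j\in A$ we have $\sup_B|h_j|\to1$. So $|h_j|$ is constant on $B$, and $|h_j(w)/h_j(w')-1|\le3/5$ for $w,w'\in B(K)$. As $m$ is a power of $p$, it follows that $c_j(w)/c_j(w')\to1$ uniformly. Thus $c_j(w)$ has a limit $\bar c_j\in\Omega^\times$ which does not depend on $w$.

Put $\Gamma=Z_b\cap B$ and $\Gamma_A=\{e_A^{q^{j_0}}=0\}\subset B$. The latter is a smooth curve, because the differential of its equation is $c_{j_0}^{q^{j_0}}dx_{j_0}$. All limits of points of $\Gamma$ or $\Gamma_A$ lie on the curve
\[
\Lambda=\Big\{\sum_{j\in A}\bar c_j\,x_j^{1/q^j}=0\Big\}
\]
in the intersection of the chart with $\bigcap_{j\in A}(U_j)_\Omega$. This curve has the form $\{x_{j_0}=Q^q\}$, so Lemma~\ref{lem:generic} applies to it.

\smallskip
\emph{Step 2: the curve defined by the large terms.}
Let $N$ be as in Lemma~\ref{lem:open}, and fix $\kappa>1$ with $\kappa^N\le5/4$. Linearize $e_A$ at a point of $B$. Since $\eta\to1$, we have $\eta^{-d}\le\kappa$, and \eqref{eq:lin} holds on $B$ with $\eps=3/5$. Note that $\eps\kappa^N\le3/4$.

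For each $m$ choose a general linear form $v$ with coefficients in $k$. Then $\Gamma$ and $\Gamma_A$ are finite over the closed disc $\Delta=v(B)$, as one sees on the reductions. Moreover $|v(u)|=|u|$ on each line $\ker D_j$. So the restriction of $D_j$ to $V=\ker v$ has an inverse of norm $\le\kappa$. The proof of Lemma~\ref{lem:lin} shows that $d\tilde x_{j_0}$ stays within $\eps<1/\kappa$ of $D_{j_0}$ on $B$. Hence $\Gamma_A\to\Delta$ is finite \'etale.

Let $u\in V$ be the difference of two distinct $K$-points in one fibre of $\Gamma_A\to\Delta$. Then
\begin{equation}\label{eq:diff}
|\Phi(u)|\le R(\eps|u|).
\end{equation}
There is a fixed $t_1>0$ such that $j_0$ dominates at all $t\le t_1$, in the sense of Section~\ref{app:open}. If $|u|\le t_1$, then $|\Phi(u)|\ge R(|u|/\kappa)$, contrary to \eqref{eq:diff}. So \emph{the sheets of $\Gamma_A$ are more than $t_1$ apart}.

Next, \eqref{eq:diff} and Lemma~\ref{lem:open}(1) give a nonzero $g$ in the finite group $\ker(\Phi|_V)$ with
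\begin{equation}\label{eq:lead}
|u-g|\le\tfrac34|g|.
\end{equation}
Any two of the finitely many closed balls \eqref{eq:lead} are equal or disjoint. Let $\Delta'\to\Delta$ be the connected Galois closure of $\Gamma_A\to\Delta$. Suppose that its group contains an element $\sigma$ of prime order $l\ne p$. Choose a $\Delta$-morphism $w\colon\Delta'\to\Gamma_A$ with $w\circ\sigma\ne w$. Then $u=w\circ\sigma-w$ is nowhere zero, and by connectedness it satisfies \eqref{eq:lead} with a single $g$. But then $\sum_{i=0}^{l-1}u\circ\sigma^i=0$ lies within $\frac34|g|$ of $lg$, which is impossible. So \emph{the Galois group is a $p$-group}.

It follows that $\Delta'$ has only one point over the Gauss point of $\Delta$. Otherwise a decomposition group lies in a normal subgroup of index $p$, and we get a connected cover $y^p-y=\phi$ of $\Delta$ which splits over the Gauss point. We may take $\phi$ to be a polynomial with all exponents prime to $p$. Its Gauss norm is $\ge1$, as the cover is connected. Such a cover has a residue field extension of degree $p$ over the Gauss point, a contradiction. Thus \emph{each connected component of $\Gamma_A$ has only one point over the Gauss point}.

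\smallskip
\emph{Step 3: comparison of the two curves.}
We have $R(t)\ge t$ for $t\le1$. By \eqref{eq:negl} and Lemma~\ref{lem:open}(2), every $K$-point of $\Gamma$ is within $o(1)$, uniformly, of a point of $\Gamma_A$ in the same fibre of $v$. That point is unique by Step 2. The pairs so obtained form an open and closed part of degree one of the finite \'etale cover $W\times_\Delta\Gamma_A\to W$. We get a finite $\Delta$-morphism
\[
\pi\colon W\to W_A
\]
to a connected component $W_A$ of $\Gamma_A$, and $\pi$ moves points by $o(1)$.

The reduction of $W$ is reducible. So we can remove finitely many residue discs from $\Delta$ in such a way that the preimage $W^*\subset W$ of what remains is disconnected. The preimage $W_A^*\subset W_A$ is connected by Step 2. Hence \emph{every connected component of $W^*$ maps onto $W_A^*$}.

\smallskip
\emph{Step 4: choice of a general small ball.}
Points of $W_A^*$ over distinct residue discs have distance $1/2$. So the points of $W_A^*$ have infinitely many limits, and by Lemma~\ref{lem:generic}(1) we can choose $z\in W_A^*(K)$ with $\bar z\in U$. Thus $|h_j(z)|\ge\eta_0$ for all $j\in I$ and a fixed $\eta_0>0$. Let $B''$ be a ball around $z$ of fixed radius $t_2<\eta_0/2$. It lies over a single residue disc of $\Delta$. As in Step 1, all $|h_j|$ are constant on $B''$, and
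\begin{equation}\label{eq:const}
c_j(w)/c_j(z)\to1\quad\text{uniformly on $B''$, for all }j\in I.
\end{equation}

Consider sequences $\tau,\varrho\in K^\times$ with $|\tau|\to0$ and $|\varrho|=\max_j|c_j(z)\tau^{1/q^j}|$. They define a nonzero vector
\begin{equation}\label{eq:gamma}
\gamma=\lim\big(c_j(z)\,\tau^{1/q^j}/\varrho\big)_{j\in I}\in\Omega^I .
\end{equation}
We have $\gamma_j=0$ for $j<j_0$, because $|c_j|\le1$ and $|c_{j_0}|$ is bounded below. So Lemma~\ref{lem:generic}(2) gives a finite set $\Sigma(\gamma)\subset\Lambda$.

This set depends only on the support of $\gamma$. Indeed, it is empty if the support has one element. Suppose that $(\tau,\varrho)$ and $(\tau',\varrho')$ give the same support, with at least two elements. Then $\tau'/\tau$ and $\varrho/\varrho'$ have limits $s,s'\in\Omega^\times$, and $\gamma'_j=s's^{1/q^j}\gamma_j$. This only rescales the source and the target of the map in Lemma~\ref{lem:generic}(2). Hence the union $\Sigma$ of all $\Sigma(\gamma)$ is finite.

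The closed analytic curve $W_A\cap B''$ in $B''$ meets infinitely many residue classes of $B''$. So it has a point $z'$ with $\bar z'\notin\Sigma$. Put $\kappa'=2\eta_0^{-d}$. Let $B'\subset B''$ be a ball around $z'$ of fixed radius $t_3$, so small that
\begin{itemize}
\item no sequence of points of $B'$ has its limit in $\Sigma$, and
\item $\eta_0^{-3}t_3\,\kappa'^N<1$.
\end{itemize}
By Lemma~\ref{lem:family} the curve $Z_b\cap B'$ is smooth, so it equals $C\times_XB'$. Write it as a disjoint union of affinoids $Y_1\sqcup Y_2$, where $Y_1$ is its intersection with one connected component of $W^*$. By Step 3, both $Y_1$ and $Y_2$ meet $\pi^{-1}(z')$. So the distance $\delta$ between $Y_1(K)$ and $Y_2(K)$ tends to $0$. For each $m$ we have $\delta>0$, since the differences of the coordinates generate the unit ideal on $Y_1\times Y_2$.

\smallskip
\emph{Step 5: a path from $Y_1$ to $Y_2$.}
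Choose $y_i\in Y_i(K)$ with $t:=|y_1-y_2|\le2\delta$. From now on $\Phi$ and $R$ denote the linearization of $e=e_I$ at $y_1$. Choose $\tau,\varrho\in K$ with $|\tau|=t$ and $|\varrho|=R(t)$, and put $\Psi(u)=\varrho^{-1}\Phi(\tau u)$. Lemma~\ref{lem:lin}, applied to balls of radius $O(t)$, and \eqref{eq:R} give
\begin{equation}\label{eq:scaled}
\varrho^{-1}e(y_1+\tau u)=\Psi(u)+o(1)\quad\text{uniformly for bounded }u.
\end{equation}
By \eqref{eq:const}, the coefficientwise limit of $\Psi$ is
\[
\bar\Psi(u)=\sum_j\gamma_j\big(dx_j(\bar y_1)u\big)^{1/q^j}
\]
with $\gamma$ as in \eqref{eq:gamma}. As $\bar y_1\notin\Sigma$, the adjoint of $\bar\Psi$ is injective.

Put $u_0=(y_2-y_1)/\tau$. Then $\bar\Psi(\bar u_0)=0$ by \eqref{eq:scaled}. Lemma~\ref{lem:path} gives a polynomial map $\bar P\colon\Omega\to\ker\bar\Psi$ with $\bar P(0)=0$ and $\bar P(1)=\bar u_0$. Lift it to polynomial maps $P$ over $K$, of fixed degree and with bounded coefficients, such that $P(0)=0$ and $P(1)=u_0$. The polynomial $(\Psi\circ P)^{q^J}$ has bounded degree and its coefficients tend to $0$. So the map
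\[
\psi\colon\{|a|\le1\}\to B',\qquad\psi(a)=y_1+\tau P(a)
\]
satisfies $\sup|e\circ\psi|=o(R(t))$. By \eqref{eq:R} and Lemma~\ref{lem:open}(2), used with $\kappa'$ and $V=K^n$, the image of each $K$-point lies within $o(t)$ of a zero of $e$ in $B'$. In particular it lies within $\delta/2$ of $Y_1\cup Y_2$.

Choose $\delta'\in|K^\times|$ with $\delta/2\le\delta'<\delta$. Let $N_i$ be the image of $Y_i\times\{|u|\le\delta'\}$ under addition. The compact sets $N_1,N_2$ are disjoint, since the fibre product of these two affinoids over $\A^n$ has no $K$-point. Their preimages under $\psi$ are closed and together contain all $K$-points, so they cover the disc. They contain $0$ and $1$ respectively. This contradicts the connectedness of the closed unit disc. \qed

\section{An alteration of compact type}\label{sec:proof}

\begin{thm}\label{thm:ct}
Every proper variety $X$ over $k$ of dimension $n\ge1$ has a compact type alteration.
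\end{thm}

\begin{cor}\label{cor:tower}
Every proper variety over $k$ has an alteration which is the top of a tower of generically smooth semistable curves of compact type over $\Spec(k)$.
\end{cor}

\begin{proof}
Take $Y\to S$ as in Theorem~\ref{thm:ct}. By induction $S$ has an alteration $Y_{n-1}$ of the required kind. Put $Y_n=Y\times_SY_{n-1}$. This scheme is integral, since it is flat over $Y_{n-1}$ with geometrically integral generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
By \cite[Thm.~4.1]{dJ96}, $X$ has a smooth projective alteration $X'$. A compact type alteration of $X'$ is one of $X$: no fibre is contracted entirely in $X$, by the rigidity lemma. So we assume that $X$ is smooth and projective, and that $n\ge2$.

Fix $m$ as in Proposition~\ref{prop:ball}. The components of $Z$ have dimension $\ge n$. By Lemma~\ref{lem:family} they have dimension $n$ and dominate $\P^r$, and one of them, say $Z_0$, dominates $X$. Take the normalization of a reduced irreducible component of the geometric generic fibre of $Z_0\to\P^r$, and mark a point on it. This gives a map from a smooth pointed curve to $X$, defined over a finite extension of $k(\P^r)$. By semistable reduction for maps (\cite[\S2]{dJ97}, or the properness of the stack of stable maps \cite{AO}), it extends over an alteration $S\to\P^r$ to a morphism $\ph\colon Y\to X$ from a semistable curve $f\colon Y\to S$ with a section. We may take $S$ smooth and projective. The variety $Y$ has dimension $n$ and dominates $Z_0$, so $\ph$ is an alteration.

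There is a dense open $S^\circ\subset S$ over which each geometric fibre of $f$ is the normalization of a reduced component of $Z_b$, for some $b$ with nonzero coordinates. Conditions (i) and (ii) of Definition~\ref{defn:ct} are constructible, so it suffices to check them at $s\in S(k)$. Choose $\Spec k[[\varpi]]\to S$ sending the closed point to $s$ and the generic point into $S^\circ$. Then $Y_K$ is a connected component of a curve $C$ as in Proposition~\ref{prop:ball}. The dual graph $G$ of $Y_s$ embeds in $Y_K^{\rm an}$ as a skeleton \cite[Ch.~4]{Ber}.

Call a vertex of $G$ \emph{essential} if its component is not contracted by $\ph$. There is at least one. Suppose that (i) or (ii) fails. Then $G$ contains a subset $G'$ without essential vertices which is either a cycle, or an open arc both of whose ends are essential vertices, possibly equal. The nodes and components met by $G'$ all map to one point $o\in X(k)$. So $\ph(G')\subset\D_o$.

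For $\xi\in G'$ let $\rho(\xi)\in(0,1)$ be the largest of the radii of the points $T_a(\xi)$ of the Berkovich line. This function is continuous, since rational functions are piecewise linear along $G$. In the case of an arc it tends to $1$ at both ends, because some $T_a$ is non-constant on each essential component. In either case we find distinct $\xi_1,\xi_2\in G'$ with
\[
\rho(\xi_1)=\rho(\xi_2)=\rho_0\in|K^\times|
\]
which are joined in $G'$ by a segment on which $\rho\le\rho_0$.

A path in the Berkovich line along which the radius is $\le\rho_0$ stays in one closed disc of radius $\rho_0$. So the segment lies over a single ball $B$ of radius $\rho_0$. At each $\xi_i$ some normalized coordinate of $B$ has transcendental residue. Hence $\xi_1$ and $\xi_2$ are two Shilov points of one connected component of $C\times_XB$. This contradicts Proposition~\ref{prop:ball}.
\end{proof}

\begin{rmk}
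A finite \'etale cover of $X$ is trivial on the contracted components of a fibre. So the same family works for all such covers: in the pullback, every connected component of every geometric fibre again satisfies (i) and (ii).
\end{rmk}

\section{Cohomology from the fundamental group}\label{sec:pi}

\subsection{Integration along the fibres}
Fix $\ell\ne p$. We omit Tate twists, and pullbacks of sheaves and classes. Call a lisse $\Q_\ell$-sheaf on a smooth variety \emph{pure} if, on a dense open, it comes from a pointwise pure lisse sheaf on a model over a finitely generated $\F_p$-algebra. Purity is preserved by duals, by dominant pullback and by smooth projective direct images, and pure sheaves are semisimple \cite[3.3.9, 3.4.12]{Del}.

We say that a class in $\rH^*(Y,\cV)$ \emph{comes from $\pi_1$} if it is in the image of the continuous cohomology $\rH^*(\pi_1(Y),\cV)$. This holds for all classes of degree $\le1$. It is preserved by pullback, cup product and morphisms of lisse sheaves. For a semistable curve $f$ we write $\int_f$ for the map induced by the trace $Rf_*\Q_\ell\to\Q_\ell[-2]$.

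\begin{lem}\label{lem:lisse}
Let $X\leftarrow Y\xrightarrow{f}S$ be a compact type alteration and $\cV$ a lisse $\Q_\ell$-sheaf on $X$. Then $f_*\cV$ and $R^1f_*\cV$ are lisse.
\end{lem}

\begin{proof}
It suffices to show that the specialization maps are bijective along any trait with smooth geometric generic fibre $Y_t$ and special fibre $Y_s$. Let $Y_s'$ be the essential component. The map $\pi_1(Y_t)\to\pi_1(Y_s)$ is surjective, and $\cV$ is constant on the trees attached to $Y'_s$. So $\cV$ has the same monodromy on $Y_t$, $Y_s$ and $Y_s'$. This settles $f_*\cV$, and it shows that $\rH^2(Y_s',\cV)\cong\rH^2(Y_t,\cV)$. Consider the vanishing cycle sequence
\[
0\to\rH^1(Y_s,\cV)\to\rH^1(Y_t,\cV)\to\bigoplus_{\text{nodes }y}\cV_y\to\rH^2(Y_s,\cV)\to\rH^2(Y_t,\cV)\to0 .
\]
There are as many nodes as contracted components. So the map into $\rH^2(Y_s,\cV)$ is injective by a dimension count, and the first map is bijective.
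\end{proof}

\begin{prop}\label{prop:detect}
Let $X$ be smooth and projective, with a compact type alteration $X\leftarrow Y\xrightarrow{f}S$ of fibre genus $g\ge1$. Let $\cV$ be pure on $X$ and $0\ne\alpha\in\rH^i(X,\cV)$. Then there are a pure sheaf $\cM$ on $S$ and a class $\beta\in\rH^*(Y,\cV^\vee\otimes\cM)$ coming from $\pi_1$ such that $\int_f\alpha\cup\beta\ne0$ in $\rH^*(S,\cM)$.
\end{prop}

\begin{proof}
The image of $\pi_1(Y)$ in $\pi_1(X)$ is open, so $\cV$ is semisimple on $Y$. Hence $f^*f_*\cV$ is a direct summand of $\cV$, and likewise for $\cV^\vee$. Also $\alpha$ remains nonzero on $Y$, by the projection formula for a smooth alteration of $Y$. We follow the Leray filtration.

Let $Y\to\bar Y\to X\times S$ be the Stein factorization, and $\bar f\colon\bar Y\to S$ the projection. The essential component of a geometric fibre maps to $\bar Y_s$ by a universal homeomorphism. So the trace identifies $R^2\bar f_*\cV$ with $\cM=(f_*\cV^\vee)^\vee$. The image of $\alpha$ in $\rH^{i-2}(S,R^2\bar f_*\cV)$ is $\int_f\alpha\cup\beta$ for the tautological class $\beta$ of degree $0$. If it is nonzero, we are done.

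Otherwise $\alpha$ lifts to $\rH^i(S,\tau_{\le1}R\bar f_*\cV)$, hence to $\rH^i(S,\tau_{\le1}Rf_*\cV)$. Now put $\cM=R^1f_*\cV$, and let $\alpha_1\in\rH^{i-1}(S,\cM)$ be the image of the lift. By Lemma~\ref{lem:lisse}, Poincar\'e duality on the smooth fibres gives a canonical section of $R^1f_*\cV^\vee\otimes\cM$ over $S$. The map
\[
\rH^2(S,f_*\cV^\vee\otimes\cM)\to\rH^2(Y,\cV^\vee\otimes\cM)
\]
is injective, because $f$ has a section and $f^*f_*\cV^\vee$ is a summand. So the canonical section lifts to a class $\beta_{\cV}\in\rH^1(Y,\cV^\vee\otimes\cM)$. We have $\int_f\alpha\cup\beta_{\cV}=\pm\alpha_1$. If $\alpha_1\neq0$, we are done.

Otherwise $\alpha$ is the image of a nonzero $\alpha_0\in\rH^i(S,\cM)$ with $\cM=f_*\cV$. Contracting $\beta_{\Q_\ell}\cup\beta_{\Q_\ell}$ with the intersection form on $R^1f_*\Q_\ell$ gives a class in $\rH^2(Y,\Q_\ell)$. It comes from $\pi_1$ and has fibre degree $\pm2g$. Let $\beta$ be its product with a projection $\cV\to f^*f_*\cV$. Then $\int_f\alpha\cup\beta=\pm2g\,\alpha_0\ne0$.
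\end{proof}

\subsection{Surjectivity}

\begin{thm}\label{thm:pi}
Every smooth projective variety $X$ over $k$ has a smooth projective alteration $\ph\colon Y\to X$ such that $\ph_*$ maps the classes coming from $\pi_1(Y)$ onto $\rH^*(X,\Q_\ell)$.
\end{thm}

\begin{proof}
We first prove the following by induction on $\dim X$.
\begin{enumerate}
\item[($\star$)] For $\cV$ pure and $0\ne\alpha\in\rH^i(X,\cV)$, there are a smooth projective alteration $Y'\to X$ and a class $\beta'\in\rH^*(Y',\cV^\vee)$ coming from $\pi_1$ with $\int_{Y'}\alpha\cup\beta'\ne0$.
\end{enumerate}
This is clear in dimension $0$. In dimension $n\geq1$, choose finite maps to $\P^n$ from $X$ and from an abelian variety of dimension $n$. Replace $X$ by a smooth projective alteration of a dominant component of the fibre product. Then the fibres in any compact type alteration $X\leftarrow Y\to S$ have genus $\ge1$.

Take such an alteration, and $\cM,\beta$ as in Proposition~\ref{prop:detect}. By induction there are a smooth projective alteration $S'\to S$ and a class $\beta_1\in\rH^*(S',\cM^\vee)$ coming from $\pi_1$ which pairs non-trivially with $\int_f\alpha\cup\beta$. Then $(\star)$ holds with $\beta'=\beta\cup\beta_1$ on a smooth projective alteration $Y'$ of $Y\times_SS'$.

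Now attach to each smooth projective alteration the subspace of $\rH^*(X,\Q_\ell)$ formed by the pushforwards of the classes coming from $\pi_1$. These subspaces grow under further alteration, and any two alterations are dominated by a third. So one of the subspaces contains all the others. Its orthogonal under Poincar\'e duality is zero by $(\star)$.
\end{proof}

\appendix
\section{Additive maps}\label{app}

Let $A\subset\{0,\dots,J\}$ be nonempty and $q>1$ a power of $p$. Over an algebraically closed field of characteristic $p$, consider scalars $\gamma_j$ and $r\times n$ matrices $D_j$, where $n=r+1$. We set
\[
\Phi(u)=\sum_{j\in A}\gamma_j(D_ju)^{1/q^j},\qquad\Phi^*(\lambda)=\sum_{j\in A}(\gamma_j\lambda)^{q^j}D_j ,
\]
and we call $\Phi^*$ the \emph{adjoint} of $\Phi$.

\subsection{Connected kernels}

\begin{lem}\label{lem:path}
Let $\Omega$ be the ground field, and suppose that $\Phi^*\colon\Omega^r\to\Omega^n$ is injective. Then for each $u_0\in\ker\Phi$ there is a polynomial map $P\colon\Omega\to\ker\Phi$ with $P(0)=0$ and $P(1)=u_0$.
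\end{lem}

\begin{proof}
Regard $\Phi$ as a matrix over the twisted Laurent ring $\Omega[F,F^{-1}]$, where $Fa=a^pF$. This ring is left and right Euclidean. So $\Phi=G_1\,(\mathrm{diag}(d_1,\dots,d_r)\mid0)\,G_2$ with $G_1,G_2$ invertible. The adjoint is obtained by transposing and applying the anti-involution which fixes $\Omega$ and inverts $F$. Hence each $d_a^*$ acts injectively on $\Omega$. As $\Omega$ is algebraically closed, each $d_a$ is a nonzero monomial, so a unit. Thus $\ker\Phi$ is the image of $\Omega$ under the last column of $G_2^{-1}$. This map becomes polynomial after composition with a power of $F$, and it remains to rescale the variable.
\end{proof}

\subsection{Approximate zeros}\label{app:open}
Now let the ground field be $K$, and let all $\gamma_j$ be nonzero. Let $V\subset K^n$ be a subspace and $\kappa>1$. Assume that each $D_j|_V\colon V\to K^r$ has norm $\le\kappa$ and has a right inverse of norm $\le\kappa$. The increasing function $R(t)=\max_j|\gamma_j|t^{1/q^j}$ satisfies
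\begin{equation}\label{eq:R}
\eps R(t)\le R(\eps t)\le\eps^{1/q^J}R(t)\qquad(0\le\eps\le1).
\end{equation}
We say that $j$ \emph{dominates at} $t$ if
\[
|\gamma_j|(t/\kappa)^{1/q^j}>|\gamma_i|(\kappa t)^{1/q^i}\quad\text{for all }i\in A\setminus\{j\}.
\]

\begin{lem}\label{lem:open}
Put $N=3J(J+1)+2$.
\begin{enumerate}
\item If $y\in K^r$ and $|y|\le R(t)$, then $y=\Phi(u)$ for some $u\in V$ with $|u|\le\kappa^Nt$.
\item Let $B$ be a closed ball of radius $t_0$ in a translate of $V$. Let $e\colon B\to K^r$ satisfy
\[
|e(w)-e(w')-\Phi(w-w')|\le R(\eps|w-w'|)
\]
with $\eps\kappa^N<1$. If $|e(w)|\le R(t)$ and $\kappa^Nt\le t_0$, then $e$ has a zero within $\kappa^Nt$ of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For two indices, the values of $\log t$ at which neither dominates the other form a closed interval of length at most $2\frac{q+1}{q-1}\log\kappa\le6\log\kappa$. There are at most $J(J+1)/2$ pairs. So some $j$ dominates at some $t'\in[\kappa t,\kappa^Nt]$ with $t'/\kappa\in|K^\times|$.

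Let $\sigma$ be the given right inverse of $D_j|_V$. On the polydisc $|u|\le t'/\kappa$ in $K^r$, the map $\Phi\circ\sigma$ differs from $\gamma_ju^{1/q^j}$ by terms of supremum norm smaller than $|\gamma_j|(t'/\kappa)^{1/q^j}=R(t'/\kappa)$. Rescale source and target, and raise to the power $q^J$. We get a polynomial endomorphism of the unit polydisc whose reduction is $u\mapsto u^{q^{J-j}}$. It is finite, hence surjective. So the image of $\{u\in V:|u|\le t'\}$ under $\Phi$ contains all $y$ with $|y|\le R(t'/\kappa)$, and $R(t'/\kappa)\ge R(t)$.

(2) By (1) there is $u\in V$ with $|u|\le\kappa^Nt$ and $\Phi(u)=-e(w)$. Then $|e(w+u)|\le R(\eps\kappa^Nt)$. Iterating gives a Cauchy sequence whose limit is the required zero.
\end{proof}

\end{document}
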